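\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{\bf A short proof of the limit theorems for weakly lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a $1$-periodic function with mean zero and bounded variation. Aistleitner, Berkes and Tichy found a Diophantine condition $\boldsymbol{A_\omega}$ under which $(f(n_kx))_{k\ge1}$ obeys the central limit theorem in any order of its terms, and also the law of the iterated logarithm if $\omega_k\ge(\log k)^\alpha$ for some $\alpha>0$. We give a short, self-contained proof of both results. No solutions of Diophantine equations are counted: after a negligible change of the summands, the moments we need are exactly those of independent random variables. The same proof gives the law of the iterated logarithm under the weaker assumption $\omega_k/\log\log k\to\infty$.
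\end{abstract}

\section{Introduction}

Consider a real function $f$ with
\begin{equation}\label{fcond}
f(x+1)=f(x),\qquad \int_0^1 f(x)\,dx=0,\qquad \operatorname{Var}_{[0,1]}f<\infty,
\end{equation}
and a sequence $(n_k)_{k\ge1}$ of distinct positive integers. We regard the functions $f(n_kx)$ as random variables on $[0,1]$ with Lebesgue measure, and write $\|\cdot\|$ for the $L_2(0,1)$ norm. Whether they obey the central limit theorem (CLT) and the law of the iterated logarithm (LIL) depends on the arithmetic of $(n_k)$. The CLT holds for $n_k=2^k$ (Kac \cite{kac46}), but can fail for $n_k=2^k-1$ (Erd\H{o}s and Fortet, see \cite{kac49}). For exponentially growing sequences this is explained by two-term Diophantine equations; see Aistleitner and Berkes \cite{ab} for the CLT, and Aistleitner, Fr\"uhwirth and Prochno \cite{afp} for the LIL. The order of the terms matters as well (Fukuyama \cite{fu}). A survey of the subject is given in \cite{survey}.

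To obtain limit theorems which need no gap condition and survive every rearrangement, Aistleitner, Berkes and Tichy \cite{abt} introduced the following hypothesis. Here $\boldsymbol\omega=(\omega_k)_{k\ge1}$ is positive and nondecreasing, and $\omega_k\to\infty$.

\bigskip\noindent
{\bf Condition $\boldsymbol{A_\omega}$.} For every $N\ge N_0$, a relation
$$
a_1n_{k_1}+\dots+a_rn_{k_r}=0,\qquad 2\le r\le\omega_N,\quad 0<|a_1|,\dots,|a_r|\le N^{\omega_N},
$$
with integer coefficients and distinct indices can involve only the $N$ smallest terms of $(n_k)_{k\ge1}$.

\bigskip
The sequence need not be increasing, and the condition is unaffected by permutations. We prove the following two statements.

\begin{theorem}\label{clt}
If $f$ satisfies \eqref{fcond} and $(n_k)_{k\ge1}$ satisfies $\boldsymbol{A_\omega}$, then
$$
N^{-1/2}\sum_{k=1}^N f(n_kx)\stackrel{\mathcal D}{\longrightarrow}\mathcal N(0,\|f\|^2).
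$$
\end{theorem}

\begin{theorem}\label{lil}
If, in addition,
\begin{equation}\label{growth}
\omega_k/\log\log k\to\infty,
\end{equation}
then
$$
\limsup_{N\to\infty}\frac{\sum_{k=1}^N f(n_kx)}{\sqrt{2N\log\log N}}=\|f\|\qquad\text{a.e.}
$$
\end{theorem}

Together they contain the main result of \cite{abt}, Theorem 2 of that paper, where the LIL is obtained under the stronger assumption that $\omega_k\ge(\log k)^\alpha$ for some $\alpha>0$ and all large $k$. We do not know whether \eqref{growth} can be relaxed further.

The only earlier proof known to us is the original one. For the CLT, it computes moments asymptotically by splitting Diophantine equations into minimal vanishing subsums and counting the solutions of each type. It also uses the G\'al--Koksma estimate, which rests on bounds for GCD sums. For the LIL, it makes a second count for the mixed moments of two blocks, and then refers to Lemmas 4--6 and the proof of Theorem 1 in \cite{hlp}. These lead from joint characteristic functions, through a smoothing inequality in the plane, to a normal approximation for joint distribution functions.

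The proof below needs no counting, GCD sums or smoothing inequality. We modify the summands once, so that their mixed moments up to a growing order equal those of an independent sequence (Lemma \ref{match}). This gives a moment bound and an estimate for characteristic functions (Lemma \ref{est}). The first yields the upper half of the LIL, and the second yields the CLT. For the lower half of the LIL we detect large block sums with a high power of a cosine. As this is a trigonometric polynomial, the estimate for characteristic functions applies to it directly. Its frequencies are only $O(\sqrt{\log\log N})$, which is why \eqref{growth} suffices.

Several ingredients are borrowed. Truncating $f$ and discarding the smallest $n_k$, so that only trivial relations remain, is done in the proof of \cite[Lemma 3]{abt}. Passing from moments to characteristic functions by Taylor's formula is classical and is used in \cite[Lemma 4]{hlp}. Lacunary sums are compared with an independent model through Taylor polynomials in \cite{ldp}. Moment bounds and test functions with bounded spectrum are standard tools for $k$-wise independent variables, see \cite{sss} and \cite{dkn}. Finally, we use chaining in the manner of Rademacher and Menshov and the usual second moment method, and the cosine power is the kernel of de la Vall\'ee Poussin.

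\section{Proofs}

Both theorems are trivial if $\|f\|=0$, so we assume $\|f\|=1$ and put $B=\sup|f|$. We write $[y]$ for the integer part of $y$.

\subsection{Proof of Theorem \ref{clt}}

Call an index $k$ \emph{exceptional} if $n_k$ is one of the $[k^{1/3}]$ smallest terms of the sequence. As the terms are distinct, at most $N^{1/3}$ indices $k\le N$ are exceptional. Put $g_k=0$ if $k$ is exceptional, and otherwise let $g_k$ be the Fej\'er mean
$$
g_k(x)=\sum_{|l|<k^3}\Bigl(1-\frac{|l|}{k^3}\Bigr)\hat f(l)e^{2\pi ilx}.
$$
Each $g_k$ is real, has mean zero, and satisfies $|g_k|\le B$ and $\|g_k\|\le1$. Set
$$
X_k=g_k(n_kx),\qquad S_N=X_1+\dots+X_N.
$$
Bounded variation gives $\hat f(l)\ll1/|l|$, so for nonexceptional $k$
$$
\|f-g_k\|^2\ll\sum_{l\ge1}\min(k^{-6},l^{-2})\ll k^{-3}.
$$
Hence the sum of $|f(n_kx)-X_k|$ over these $k$ has finite integral and converges a.e. It follows that
\begin{equation}\label{reduce}
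\sum_{k=1}^Nf(n_kx)=S_N+O_x(N^{1/3})\quad\text{a.e.},\qquad\qquad \sum_{k=1}^N\|g_k\|^2\sim N.
\end{equation}
It therefore suffices to prove both theorems for $S_N$.

Let $U_1,U_2,\dots$ be independent and uniformly distributed on $[0,1]$, and put $Y_k=g_k(U_k)$.

\begin{lemma}\label{match}
There is an $m_0$ such that for all real $m\ge m_0$, all $p\le\omega_{[m^{1/3}]}$ and all indices $k_1,\dots,k_p\ge m$, not necessarily distinct,
$$
\E X_{k_1}\cdots X_{k_p}=\E Y_{k_1}\cdots Y_{k_p}.
$$
\end{lemma}

\begin{proof}
We may assume that no $k_j$ is exceptional. Expand each $g_{k_j}$ into exponentials, multiply out, and collect equal indices. The two sides become the same linear combination of terms
$$
\E\exp\Bigl(2\pi i\sum_k a_kn_kx\Bigr)\qquad\text{and}\qquad \E\exp\Bigl(2\pi i\sum_k a_kU_k\Bigr),
$$
respectively, where $k$ runs over the set $\{k_1,\dots,k_p\}$ and the $a_k$ are integers with $|a_k|\le pk^3$. These two expectations differ only if $\sum a_kn_k=0$ while some $a_k\ne0$.

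Suppose this happens. Let $K$ be the largest index with $a_K\neq0$, and let $L=[K^{1/3}]$. The relation has at least two and at most $p\le\omega_L$ nonzero terms. If $m_0$ is large, then $L\ge N_0$ and all coefficients satisfy
$$
|a_k|\le pK^3\le\omega_L(L+1)^9\le L^{\omega_L}.
$$
By $\boldsymbol{A_\omega}$, the number $n_K$ is among the $L$ smallest terms. Thus $K$ is exceptional, a contradiction.
\end{proof}

\begin{lemma}\label{est}
Let $m\ge m_0$ and let $q\le\omega_{[m^{1/3}]}$ be a positive even integer. For a finite sum $T=\sum_{k\ge m}c_kX_k$ with real coefficients, put $v=\sum c_k^2\|g_k\|^2$ and $\delta=B\max|c_k|$. Then
\begin{equation}\label{mom}
\E T^q\le q!\exp(e^\delta v/2),
\end{equation}
and, if $\delta\le1$,
\begin{equation}\label{char}
\bigl|\E e^{iT}-e^{-v/2}\bigr|\le2^{1-q}e^{15v}+\delta v.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{match}, $T$ and $T'=\sum c_kY_k$ have the same moments up to order $q$. Write $v_k=c_k^2\|g_k\|^2$. Since $e^y\le1+y+e^\delta y^2/2$ for $|y|\le\delta$, independence gives
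$$
\E e^{\pm T'}\le\prod_k(1+e^\delta v_k/2)\le\exp(e^\delta v/2).
$$
Now \eqref{mom} follows from $y^q\le q!\cosh y$.

Let $\delta\le1$. The Taylor polynomial of $e^{iy}$ of degree $q-1$ has error at most $y^q/q!$. Applying \eqref{mom} to $2T$ and using $2e^2<15$, we get
$$
|\E e^{iT}-\E e^{iT'}|\le\frac{2\,\E T^q}{q!}\le2^{1-q}e^{15v}.
$$
Moreover, both $\E e^{ic_kY_k}$ and $e^{-v_k/2}$ have modulus at most $1$ and lie within $\delta v_k/2$ of $1-v_k/2$. Taking products over $k$ gives $|\E e^{iT'}-e^{-v/2}|\le\delta v$.
\end{proof}

To prove Theorem \ref{clt}, fix a real $t$ and apply \eqref{char} with $m=N^{1/3}$,
$$
T=tN^{-1/2}\sum_{m\le k\le N}X_k=tN^{-1/2}S_N+O(N^{-1/6}),
$$
and the largest admissible $q$. As $N\to\infty$ we have $q\to\infty$, $\delta\to0$ and, by \eqref{reduce}, $v\to t^2$. Hence $\E\exp(itS_N/\sqrt N)\to e^{-t^2/2}$, and L\'evy's continuity theorem completes the proof. \qed

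\subsection{Proof of Theorem \ref{lil}}

Fix $0<\varepsilon<1/2$ and an integer $\theta\ge9$. Implied constants may depend on both.

\bigskip\noindent
{\bf The upper bound.} For large $j$, let $m=\theta^{j/2}$ and let $q$ be the least even integer exceeding $2(1+\varepsilon)\log j$. By \eqref{growth}, these values are admissible in Lemma \ref{est}. For integers $0\le\ell\le j/2$, let $\mathcal I_\ell$ be the family of nonempty intervals $I=(u,w]\subset(0,\theta^{j+2}]$ whose endpoints are multiples of $\theta^{j-\ell}$. It has at most $\theta^{2\ell+4}$ members, each of length $|I|\ge m$. Put
$$
S(I)=\sum_{k\in I,\ k\ge m}X_k.
$$
For $T=(q/|I|)^{1/2}S(I)$ we have $v\le q$ and $\delta\le B(q/m)^{1/2}=o(1)$. By Markov's inequality, \eqref{mom} and Stirling's formula,
$$
\P\Bigl(|S(I)|>2^\ell\sqrt{q|I|}\Bigr)\le\frac{q!\,e^{q/2+o(q)}}{(2^\ell q)^q}=2^{-\ell q}j^{-1-\varepsilon+o(1)},
$$
uniformly in $\ell$ and $I\in\mathcal I_\ell$. Also $\sum_\ell\theta^{2\ell+4}2^{-\ell q}\ll1$ for large $j$. The Borel--Cantelli lemma thus shows that for almost every $x$ and all sufficiently large $j$,
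\begin{equation}\label{all}
|S(I)|\le2^\ell\sqrt{q|I|}\qquad(0\le\ell\le j/2,\ I\in\mathcal I_\ell).
\end{equation}

Given $\theta^{j+1}\le N<\theta^{j+2}$, let $u_\ell$ be $N$ rounded down to a multiple of $\theta^{j-\ell}$ for $0\le\ell\le j/2$, and let $u_{-1}=0$. The interval $(u_{\ell-1},u_\ell]$ is empty or belongs to $\mathcal I_\ell$, and its length is at most $N\theta^{-\ell}$. These intervals cover all but at most $\theta^{(j+1)/2}\le\sqrt N$ of the indices $k\le N$. Since also $m\le\sqrt N$, \eqref{all} gives
$$
|S_N|\le2B\sqrt N+\sqrt{qN}\,\sum_{\ell\ge0}\bigl(2/\sqrt\theta\bigr)^\ell.
$$
Here $q\sim2(1+\varepsilon)\log\log N$. Letting $\varepsilon\to0$ and $\theta\to\infty$ along sequences, we obtain
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac{|S_N|}{\sqrt{2N\log\log N}}\le1\qquad\text{a.e.}
\end{equation}

\bigskip\noindent
{\bf The lower bound.} With $\varepsilon$ and $\theta$ fixed again, define for large $j$
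$$
Z_j=\frac{S_{\theta^j}-S_{\theta^{j-1}}}{\sigma_j},\qquad
\sigma_j^2=\sum_{\theta^{j-1}<k\le\theta^j}\|g_k\|^2\sim(1-\theta^{-1})\theta^j.
$$
By \eqref{upper} and $\theta\ge9$,
\begin{equation}\label{Zupper}
\limsup_{j\to\infty}\frac{|Z_j|}{\sqrt{2\log j}}\le\frac{1+\theta^{-1/2}}{(1-\theta^{-1})^{1/2}}<2\qquad\text{a.e.}
\end{equation}
We look for a large value of $Z_j$ in the range $J<j\le2J$, where $J$ is a large integer. Put $a=\sqrt{2\log J}$, and let $h$ be the least integer with $(\cos\varepsilon)^{2h}<1/J$, so that $h\ll a^2$. Define
$$
\psi(z)=\cos^{2h}\Bigl(\frac za-1+\varepsilon\Bigr),\qquad \mu=\E\psi(G),
$$
where $G$ is standard normal. Then $0\le\psi\le1$, and the following hold.
\begin{itemize}
\item[(i)] $\psi(z)<1/J$ for $-2a\le z\le(1-2\varepsilon)a$, since the argument of the cosine then lies in $[-\pi+\varepsilon,-\varepsilon]$.
\item[(ii)] $J\mu\to\infty$. Indeed, $\psi(z)\ge1-h(z/a-1+\varepsilon)^2\ge1/2$ on an interval of fixed positive length with right endpoint $(1-\varepsilon)a$. On this interval the normal density is $\gg J^{-(1-\varepsilon)^2}$.
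\item[(iii)] $\psi(z)=\sum_{|r|\le h}b_re^{2irz/a}$ with $\sum|b_r|=1$, by the binomial theorem.
\end{itemize}

Take distinct $j,j'\in(J,2J]$ and real $s,t$ with $|s|,|t|\le2h/a$. Apply \eqref{char} to $T=sZ_j+tZ_{j'}$, with $m=\theta^J$ and the largest admissible $q$. We have $v=s^2+t^2\ll\log J$ and $\delta\ll a\theta^{-J/2}$, while $q/\log J\to\infty$ by \eqref{growth}. Hence, uniformly in $j,j',s,t$,
$$
\E e^{isZ_j+itZ_{j'}}=e^{-s^2/2}e^{-t^2/2}+O(J^{-2}).
$$
By (iii), this implies
$$
\E\psi(Z_j)=\mu+O(J^{-2}),\qquad \E\psi(Z_j)\psi(Z_{j'})=\mu^2+O(J^{-2}).
$$
Thus distinct terms of $W_J=\sum_{J<j\le2J}\psi(Z_j)$ have covariance $O(J^{-2})$. Using (ii) and $\psi^2\le\psi$, we get
$$
\E W_J\to\infty,\qquad \E(W_J-\E W_J)^2\le\E W_J+O(1).
$$
Chebyshev's inequality gives $\P(W_J\ge1)\to1$. So for almost every $x$ there are infinitely many $J$ with $W_J\ge1$.

For each such $J$, some $j\in(J,2J]$ has $\psi(Z_j)\ge1/J$. By (i), either $Z_j<-2a$ or $Z_j>(1-2\varepsilon)a$. Since $a\sim\sqrt{2\log j}$, the first case is excluded for large $J$ by \eqref{Zupper}. Therefore
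$$
\limsup_{j\to\infty}\frac{Z_j}{\sqrt{2\log j}}\ge1-2\varepsilon\qquad\text{a.e.}
$$
Write $S_{\theta^j}=\sigma_jZ_j+S_{\theta^{j-1}}$ and bound the last term by \eqref{upper}. This gives
$$
\limsup_{N\to\infty}\frac{S_N}{\sqrt{2N\log\log N}}\ge(1-2\varepsilon)(1-\theta^{-1})^{1/2}-\theta^{-1/2}\qquad\text{a.e.}
$$
The right side tends to $1$ as $\varepsilon\to0$ and $\theta\to\infty$. Together with \eqref{upper} and \eqref{reduce}, this proves Theorem \ref{lil}. \qed

\end{document}
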